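\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The Schur-Horn Theorem for Normal Operators Modulo Trace Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47B15, Secondary: 47A12, 15B51}
\keywords{diagonals of normal operators, the Schur-Horn theorem, majorization, essential numerical range}

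\begin{abstract}
The Schur-Horn theorem is false for normal operators. We show that in two general settings it fails only by a summable error. For a normal operator with arbitrary essential spectrum we characterize, modulo $\ell^1$, the diagonals of orthonormal sequences, and the diagonals of orthonormal bases in the non-summable case. For a compact normal operator the diagonals are, modulo $\ell^1$, exactly the doubly stochastic averages of the eigenvalues. We assume only a logarithmic rate of decay of the eigenvalues outside the essential numerical range, so all Schatten classes are covered. Both results are false for commuting self-adjoint triples.
\end{abstract}

\maketitle

\section{Introduction}

The possible diagonals of a Hermitian matrix with known spectrum were determined by Schur \cite{schur} and Horn \cite{horn}.

\begin{thm}[Schur-Horn theorem]\label{SH}
For $\la,d\in\R^n$ the following are equivalent:
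\begin{enumerate}
\item some Hermitian matrix has eigenvalues $\la$ and diagonal $d$,
\item $d=D\la$ for some doubly stochastic matrix $D$,
\item $\sum_i\ph(d_i)\le\sum_j\ph(\la_j)$ for every convex function $\ph$.
\end{enumerate}
\end{thm}

For a bounded operator $N$ on a separable infinite dimensional complex Hilbert space $\Hil$, let $\D(N)$ be the set of all sequences $\{\langle Ne_i,e_i\rangle\}$, where $\{e_i\}$ is an orthonormal basis. The self-adjoint theory of $\D(N)$ is by now highly developed. Neumann \cite{neu} found the $\ell^\infty$-closure of $\D(N)$. Exact descriptions are due to Kadison \cite{k1,k2} for projections and to Kaftal and Weiss \cite{kw} for injective positive compact operators. Bownik and Jasper \cite{bj} treated operators with finite spectrum. They found that a diagonal must satisfy \emph{exterior majorization} by the eigenvalues lying beyond the essential spectrum. Nothing else is required if a \emph{non-summability} condition holds. Their later papers \cite{bj1,bj2,bj3} settle all compact and most non-compact self-adjoint operators, and a solution of the remaining cases is announced in \cite{zhao}.

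Much less is known for normal operators. Conditions (ii) and (iii) of Theorem \ref{SH} make sense for complex vectors, but they no longer imply (i) when $n\ge3$, see \cite{horn,lw} and Example \ref{tri}. Williams \cite{wi} solved the case $n=3$. Arveson \cite{a} found an index obstruction for normal operators with finite spectrum, see also \cite{lo}. Kennedy and Skoufranis \cite{ks} and Massey and Ravichandran \cite{mr} proved approximate results, in which the error is measured in the $\ell^\infty$ norm. M\"uller and Tomilov \cite{mt} gave a very general sufficient condition for exact diagonals. It applies only to sequences in the interior of the essential numerical range. Thus it does not reach the entries for which majorization matters, and it says nothing about compact operators.

An exact description of these entries would contain the unsolved problem for normal matrices of every size. The obstructions found by Horn, Kadison, and Arveson can each be removed by a summable change of the diagonal. It is natural to ask whether majorization is the only obstruction that survives such changes. This is not a formal matter, since one operator can contain infinitely many matrix obstructions, and their sizes need not be summable. To state our answer we fix some notation.

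\begin{defn}\label{main-def}
Let $N$ be a normal operator on $\Hil$ and let $W=\conv\sigma_e(N)$ be its essential numerical range. Set $\rho(z)=\dist(z,W)$ and
\[
\Phi_W=\{\ph:\C\to\R:\ \ph\text{ is convex and }0\le\ph\le\rho\}.
\]
The spectrum of $N$ outside $W$ consists of isolated eigenvalues of finite multiplicity. We call them \emph{exterior eigenvalues} and list them with multiplicity as $\{\la_j\}$, so that $\rho(\la_j)$ is nonincreasing. We say that they have \emph{logarithmic decay} if the list is finite, or
\begin{equation}\label{decay}
\rho(\la_j)=O\big((\log j)^{-\alpha}\big)\qquad\text{for some }\alpha>4.
\end{equation}
\end{defn}

Condition \eqref{decay} is far weaker than $\sum_j\rho(\la_j)^p<\infty$ for some $p<\infty$. It places no restriction on the part of $N$ with spectrum in $W$, which can have any spectral type and multiplicity.

\begin{thm}\label{main}
Let $N$ be a normal operator whose exterior eigenvalues $\{\la_j\}$ have logarithmic decay, and let $d=\{d_i\}_{i=1}^\infty$ be a bounded sequence in $\C$. The following are equivalent:
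\begin{enumerate}
\item (exterior majorization) there is a constant $C$ such that
\begin{equation}\label{ext}
\sum_i\ph(d_i)\le C+\sum_j\ph(\la_j)\qquad\text{for all }\ph\in\Phi_W,
\end{equation}
\item there is an orthonormal sequence $\{e_i\}$ with $\sum_i|\langle Ne_i,e_i\rangle-d_i|<\infty$.
\end{enumerate}
Assume in addition the non-summability condition
\begin{equation}\label{nonsum}
\sum_{d_i\in W}\dist(d_i,\C\setminus W)=\infty.
\end{equation}
Then (i) and (ii) are also equivalent to
\begin{enumerate}
\setcounter{enumi}{2}
\item $d\in\D(N)+\ell^1$,
\end{enumerate}
and the basis in (iii) can be chosen to match exactly every $d_i$ in the interior of $W$.
\end{thm}

If $N$ is self-adjoint with finite spectrum, then the functions $(A-\operatorname{Re}z)_+$ and $(\operatorname{Re}z-A)_+$ in $\Phi_W$ turn \eqref{ext}, with $C=0$, into the lower and upper exterior majorization of \cite{bj}. Condition \eqref{nonsum} is the planar form of non-summability. It never holds for a compact operator, since then $W=\{0\}$. In that case we obtain a description of all diagonals.

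\begin{thm}\label{cpt}
Let $N$ be a compact normal operator whose nonzero eigenvalues have logarithmic decay. Let $\la$ be the diagonal of $N$ in an orthonormal basis of eigenvectors. Then
\[
\D(N)+\ell^1=\{D\la:\ D\text{ is an infinite doubly stochastic matrix}\}+\ell^1 .
\]
In particular, $\D(N)+\ell^1$ is convex.
\end{thm}

A normal operator is the same thing as a commuting pair of self-adjoint operators. Both theorems depend on the number two.

\begin{thm}\label{triple}
There exist commuting self-adjoint operators $N_1,N_2,N_3$ in a Schatten class, with joint eigenvalues $\la_j\in\R^3$, and a doubly stochastic matrix $D$, such that
\[
\sum_i\big|\big(\langle N_ke_i,e_i\rangle\big)_{k=1}^3-(D\la)_i\big|=\infty
\]
for every orthonormal sequence $\{e_i\}$.
\end{thm}

Two questions are left open. We do not know whether \eqref{decay} can be dropped. For non-compact $N$ we also do not describe $\D(N)+\ell^1$ when \eqref{nonsum} fails, although the equivalence of (i) and (ii) still holds then.

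Section 2 collects facts on T-transforms and proves a ``coalescing'' lemma. It shows that any $103$ diagonal entries can be obtained from $103$ entries of which $100$ coincide. Section 3 proves the necessity of \eqref{ext} and restates it in terms of doubly substochastic matrices. Section 4 contains the geometric estimate. Points close to $W$ can be collected into groups on which every $\ph\in\Phi_W$ is nearly affine, with a small \emph{total} error. In Section 5 we combine these tools to halve the number of diagonal entries that remain to be constructed, and we iterate. The halving step passes to a vertex of a polytope, as in the rounding method of Beck and Fiala \cite{bf}. Section 6 cuts the infinite problem into finite ones and completes the proofs of Theorems \ref{main} and \ref{cpt}. Section 7 contains the examples.

\section{Preliminaries}

We identify $\C$ with $\R^2$ and write $a\cdot z=\operatorname{Re}(\bar az)$. Concatenation of lists is denoted by $\oplus$.

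Every $\ph\in\Phi_W$ vanishes on $W$. It is also $1$-Lipschitz, since the bound $\ph(z)\le|z|+\mathrm{const}$ forces its subgradients to have modulus at most $1$.

For any bounded operator $X$, the essential numerical range $W_e(X)$ is the set of limits of $\langle Xh_k,h_k\rangle$ along orthonormal sequences $\{h_k\}$. For normal $X$ it equals $\conv\sigma_e(X)$, see \cite{fsw}. A point of $W_e(X)$ can be approximated by $\langle Xh,h\rangle$ with a unit vector $h$ orthogonal to any given finite set. We use the following result \cite[Corollary 4.3]{mt}.

\begin{thm}[M\"uller-Tomilov]\label{MT}
Let $X$ be a bounded operator on $\Hil$. If $\{d_i\}$ lies in the interior of $W_e(X)$ and $\sum_i\dist(d_i,\C\setminus W_e(X))=\infty$, then $\{d_i\}\in\D(X)$.
\end{thm}

A \emph{T-transform} is a matrix $tI+(1-t)P$, where $0\le t\le1$ and $P$ is a transposition, see \cite{moa}. Let $\T_n$ be the closure of the set of products of $n\times n$ T-transforms. It is a compact semigroup of doubly stochastic matrices, and it contains the permutations. Its elements preserve sums and are contractions for the $\ell^1$ norm. We omit $n$ when it is clear. Part (ii) below is a diagonal-to-diagonal statement of the kind used in \cite{bjs,bj1}.

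\begin{lem}\label{T}
(i) Let $J$ be the $n\times n$ matrix with all entries $1$. Then $tI+(1-t)J/n\in\T_n$ for $0\le t\le1$.

(ii) If an operator $X$ has diagonal $y\in\C^n$ on an orthonormal set and $T\in\T_n$, then $X$ has diagonal $Ty$ on another orthonormal set with the same span.
\end{lem}

\begin{proof}
We have $nI-J=\sum_P(I-P)$, where $P$ runs over all transpositions. For $s\ge0$ each $e^{-s(I-P)}$ is a T-transform. By the Lie product formula, $\T_n$ contains $e^{-s(nI-J)}=e^{-sn}I+(1-e^{-sn})J/n$. This gives (i).

For a T-transform, (ii) follows from the convexity of the numerical range of a $2\times2$ compression and the invariance of its trace. The general case follows from the compactness of the unitary group.
\end{proof}

For the rest of the paper we fix $q=100$ and $\Lambda=1200q$. For a finite list $G$ in $\C$ we set
\[
G^*=\conv G+\Lambda(\conv G-\conv G).
\]

\begin{lem}[coalescing]\label{coal}
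For every list $G=(z_1,\dots,z_{q+3})$ in $\C$ there is a list $G'$ in $G^*$ with $q$ equal entries such that $G=TG'$ for some $T\in\T_{q+3}$.
\end{lem}

\begin{proof}
By the compactness of $\T_{q+3}$ we may assume that the points are not collinear. The statement is invariant under real affine maps. Hence we may assume that $z_1,z_2,z_3$ are the cube roots of unity, and that they span a triangle of maximal area among the points of $G$. Then $|z_i|\le2$ for all $i$.

We build $G'$ in steps. At each step the old list is the image of the new one under an element of $\T$. First replace $z_1,z_2,z_3$ by $Rz_1,Rz_2,Rz_3$, where $R=600q$. This is allowed by Lemma \ref{T}(i). We call these three entries anchors. They will stay within $R/100$ of their present positions.

Let $z$ be one of the other entries. Write $z=\alpha a+\beta b$, where $a,b$ are two anchors and $\alpha,\beta\ge0$. Each of $a,b$ is at distance at least $0.8R$ from the line spanned by the other, so $\alpha,\beta\le3/R$. Put $p=\kappa b$, where $\kappa=\beta/(1-\alpha)$. Then $|p|\le4$ and $z=\alpha a+(1-\alpha)p$. With $a'=a+z-p$ we have
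\[
z=p+\frac{\alpha}{1+\alpha}(a'-p),\qquad p=\frac{\kappa}{1+\kappa}(b+p).
\]
Thus $(z,a)$ is a T-transform of $(p,a')$, and $(p,b)$ is a T-transform of $(0,b+p)$. In these two steps $z$ is replaced by $0$, and no anchor moves by more than $6$.

We do this for all $q$ entries that are not anchors. Each anchor moves by at most $6q=R/100$ in total. The final entries have modulus at most $2R=\Lambda$. They lie in $G^*$, because $\conv G$ contains the disc $|z|\le1/2$.
\end{proof}

\section{Necessity of exterior majorization}

\begin{proof}[Proof of (ii)$\implies$(i) in Theorem \ref{main}]
Let $\ph\in\Phi_W$. By Jensen's inequality for the spectral measure of $e_i$,
\[
\sum_i\ph(\langle Ne_i,e_i\rangle)\le\sum_i\langle\ph(N)e_i,e_i\rangle\le\tr\ph(N)=\sum_j\ph(\la_j).
\]
Since $\ph$ is $1$-Lipschitz, \eqref{ext} holds with $C=\sum_i|\langle Ne_i,e_i\rangle-d_i|$.
\end{proof}

From now on, until the end of the proof of Theorem \ref{blocks}, no operator is involved. We are given a nonempty compact convex set $W\subset\C$, and an infinite sequence $\{\la_j\}$ such that $\rho(\la_j)$ is nonincreasing and satisfies \eqref{decay}. Unspecified constants depend only on these data.

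A matrix is \emph{doubly substochastic} if its entries are nonnegative and all row and column sums are at most $1$.

\begin{defn}
For a finite list $x$ in $\C$, let $K_n(x)$ be the set of all $z\in\C^n$ of the form
\begin{equation}\label{K}
z_i=\sum_jD_{ij}x_j+\Big(1-\sum_jD_{ij}\Big)w_i,
\end{equation}
where $D$ is doubly substochastic and $w_i\in W$.
\end{defn}

The set $K_n(x)$ is compact, convex, and invariant under permutations. For $z\in K_n(x)$ and $\ph\in\Phi_W$, convexity gives $\ph(z_i)\le\sum_jD_{ij}\ph(x_j)$. Hence
\begin{equation}\label{jensen}
\sum_i\ph(z_i)\le\sum_j\ph(x_j).
\end{equation}
The next lemma is a quantitative converse. It is a variant of the classical duality for the convex order \cite{str}.

\begin{lem}\label{dual}
For every $z\in\C^n$,
\[
\dist_{\ell^1}(z,K_n(x))\le\sup_{\ph\in\Phi_W}\Big(\sum_i\ph(z_i)-\sum_j\ph(x_j)\Big).
\]
\end{lem}

\begin{proof}
Let $h(a)=\max_{w\in W}a\cdot w$. By the separation theorem, there are $a_i\in\C$ with $|a_i|\le1$ such that the distance equals
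\[
\sum_i\big(a_i\cdot z_i-h(a_i)\big)-\max_D\sum_{i,j}D_{ij}\big(a_i\cdot x_j-h(a_i)\big).
\]
By linear programming duality the maximum equals $\sum_i\alpha_i+\sum_j\beta_j$ for some $\alpha_i,\beta_j\ge0$ with $\alpha_i+\beta_j\ge a_i\cdot x_j-h(a_i)$. The function
\[
\ph(\zeta)=\max_i\big(a_i\cdot\zeta-h(a_i)-\alpha_i\big)_+
\]
belongs to $\Phi_W$. It satisfies $\ph(x_j)\le\beta_j$ and $\ph(z_i)\ge a_i\cdot z_i-h(a_i)-\alpha_i$, which proves the lemma.
\end{proof}

\begin{lem}\label{infdual}
Suppose that $\{d_i\}$ satisfies \eqref{ext}. Then there are an infinite doubly substochastic matrix $D$ and points $w_i\in W$ such that the sequence
\begin{equation}\label{Kinf}
d_i'=\sum_jD_{ij}\la_j+\Big(1-\sum_jD_{ij}\Big)w_i
\end{equation}
satisfies $\sum_i|d_i-d_i'|\le C$.
\end{lem}

\begin{proof}
Let $W_n=\{z:\rho(z)\le\rho(\la_{n+1})\}$. Functions in $\Phi_{W_n}$ belong to $\Phi_W$ and vanish at $\la_j$ for $j>n$. Apply Lemma \ref{dual} to the set $W_n$ and the lists $(d_1,\dots,d_n)$ and $(\la_1,\dots,\la_n)$. We obtain a vector $d^{(n)}$, within $C$ of $(d_1,\dots,d_n)$, and a doubly substochastic matrix $D^{(n)}$ such that
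\[
d_i^{(n)}-\sum_{j\le k}D^{(n)}_{ij}\la_j\in\Big(1-\sum_{j\le k}D^{(n)}_{ij}\Big)W_k\qquad\text{for }i,k\le n.
\]
Along a subsequence, $D^{(n)}\to D$ and $d^{(n)}\to d'$ entrywise. Letting $n\to\infty$ and then $k\to\infty$ gives \eqref{Kinf}. Fatou's lemma gives the bound on $d-d'$.
\end{proof}

\section{Grouping points near a convex set}

The cost of applying Lemma \ref{coal} to a list $G$ is controlled by
\[
\osc_G(\ph)=\inf_{\ell\text{ affine}}\ \sup_{G^*}|\ph-\ell|.
\]
This quantity is invariant under affine changes of coordinates. By a \emph{group} we mean a sublist with $q+3$ entries. In the next two lemmas it is essential that the groups do not depend on $\ph$.

\begin{lem}\label{square}
Let $S=[-1,1]^2$ and $n\ge2$. Any list of at most $n$ points in $S$ can be partitioned, apart from at most $C$ points, into groups $G$ such that $G^*\subset 2S$ and
\[
\sum_G\osc_G(\ph)\le C\log n
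\]
for every convex function $\ph:2S\to[0,1]$.
\end{lem}

\begin{proof}
Divide $S$ into squares of side $h=2^{-k}$ and put $r=(2\Lambda+1)h$. We only use $k\ge k_0$, where $k_0$ is the least integer for which $r\le1/2$. Let $u_1,u_2$ be the coordinate vectors. For a square $Q$ with center $c$ define
\[
\Delta_Q=\sum_{a=1,2}\big(\ph(c+ru_a)+\ph(c-ru_a)-2\ph(c)\big).
\]
If $G\subset Q$, then $G^*$ lies in the convex hull of the four points $c\pm ru_a$. Let $\ell$ support $\ph$ at $c$. Then $0\le\ph-\ell\le\Delta_Q$ at these four points, and hence on $G^*$. Thus $\osc_G(\ph)\le\Delta_Q$.

On $\frac32S$ the right partial derivatives $\partial_a\ph$ are bounded by $2$ in absolute value. By convexity,
\[
\ph(c+ru_a)+\ph(c-ru_a)-2\ph(c)\le r\big(\partial_a\ph(c+ru_a)-\partial_a\ph(c-ru_a)\big).
\]
Sum this over a row of squares in the direction $u_a$. The intervals $(c-ru_a,c+ru_a]$ cover each point at most $2r/h$ times, and $\partial_a\ph$ is monotone along the row. Hence the sum is at most $8r^2/h\le Ch$. There are $2/h$ rows in each direction. Therefore,
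\begin{equation}\label{level}
\Delta_Q\le Ch\quad\text{for each }Q,\qquad\text{and}\qquad\sum_Q\Delta_Q\le C.
\end{equation}

Start at the level $k_1=\max(k_0,\lceil\log_2n\rceil)$ and form as many groups as possible inside each square. There are at most $n$ such groups, and by \eqref{level} they contribute at most $C$. Repeat this with the remaining points at the levels $k_1-1,\dots,k_0$. At each of these levels a square receives at most $4(q+2)$ points, so it yields at most three groups. By \eqref{level} each level contributes at most $C$. At the end, at most $q+2$ points remain in each square of level $k_0$.
\end{proof}

\begin{lem}\label{shell}
Let $0<\delta\le1/2$ and $n\ge2$. Any list of at most $n$ points with $0<\rho\le\delta$ can be partitioned, apart from at most $C\delta^{-1/2}\log(1/\delta)$ points, into groups $G$ such that
\[
\sum_G\osc_G(\ph)\le C\delta^{1/2}\log(1/\delta)\log n\qquad\text{for all }\ph\in\Phi_W.
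\]
\end{lem}

\begin{proof}
We first claim that $\partial W$ is covered by the $\delta$-neighborhoods of $O(\delta^{-1/2})$ segments contained in $W$. This is the classical polygonal approximation of a convex curve, see \cite{du}. It is trivial if $W$ has empty interior. Otherwise, cut $\partial W$ into $O(\delta^{-1/2})$ arcs of length at most $\sqrt\delta$, in the interior of each of which the tangent turns by at most $\sqrt\delta$. Each arc lies within $\delta$ of its chord, which proves the claim. Consequently, each of our points lies within $\eta=2\delta$ of one of these segments.

Consider one segment, and choose coordinates in which it is $L=[0,l]\times\{0\}$. We cover its $\eta$-neighborhood by $O(\log(1/\delta))$ rectangles $I\times[-\eta,\eta]$. For $I$ we take the interval $[-\eta,\eta]$, the intervals $[t,3t/2]$ with $t=(3/2)^s\eta\le l/2$ and $s=0,1,\dots$, and their reflections in the point $l/2$. If we double any of these rectangles about its center, we stay within $3\eta$ of $L$. Since $L\subset W$, we have $0\le\ph\le3\eta$ on the doubled rectangle.

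Altogether we have $O(\delta^{-1/2}\log(1/\delta))$ rectangles. Assign each point to one rectangle containing it. Then map each rectangle affinely onto $S$ and apply Lemma \ref{square} to $\ph/(3\eta)$.
\end{proof}

A \emph{sublist of $\la$} is a finite list $x=(\la_j)_{j\in J}$. The next lemma is the only place where the rate in \eqref{decay} is used.

\begin{lem}\label{groups}
There are constants $n_0$, $C_0$, and $\beta>1$ with the following property. Let $x$ be a sublist of $\la$, let $n\ge n_0$, and let $z\in K_n(x)$ have no entries in $W$. Then $z$ can be partitioned, apart from at most $n/50$ entries, into groups $G$ such that
\begin{equation}\label{gamma}
2(q+3)\sum_G\osc_G(\ph)\le\gamma(n):=C_0(\log n)^{-\beta}\qquad\text{for all }\ph\in\Phi_W.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{K} we have $\rho(z_i)\le\sum_jD_{ij}\rho(x_j)$. Hence the mean of any $k$ of the numbers $\rho(z_i)$ is at most
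\[
\frac1k\sum_{j\le k}\rho(\la_j)\le\frac{\rho(\la_1)}{\sqrt k}+\rho(\la_{\lceil\sqrt k\rceil})=O\big((\log k)^{-\alpha}\big).
\]
Take $k=\lceil n/100\rceil$. For a suitable constant $C$, at most $n/100$ entries of $z$ satisfy $\rho(z_i)>\delta:=C(\log n)^{-\alpha}$. Apply Lemma \ref{shell} to the other entries. For large $n$ it leaves out at most $n/100$ further entries. It also gives
\[
\sum_G\osc_G(\ph)=O\big((\log n)^{1-\alpha/2}\log\log n\big).
\]
Since $\alpha>4$, we can take any $\beta$ with $1<\beta<\alpha/2-1$.
\end{proof}

\section{Sufficiency of exterior majorization for finite lists}

\begin{defn}
For finite lists $z\in\C^n$ and $x$, let $E(z,x)$ be the infimum of $\|z-y\|_1$ over all vectors $y$ that consist of the first $n$ entries of $T(x\oplus w)$. Here $w$ is a finite list in $W$ of arbitrary length, and $T\in\T$.
\end{defn}

The following properties are immediate from the definition.
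\begin{itemize}
\item[(E1)] $|E(z,x)-E(z',x)|\le\|z-z'\|_1$, and $E(z,x)\le\sum_i\rho(z_i)$.
\item[(E2)] $E(Tz,x)\le E(z,x)$ for $T\in\T$.
\item[(E3)] $E(z\oplus z',x\oplus x')\le E(z,x)+E(z',x')$, and $E(x\oplus w,x)=0$ for any list $w$ in $W$. Moreover, enlarging $x$ does not increase $E(z,x)$.
\end{itemize}

If $z$ has many repeated entries, then most of it can be constructed without any error.

\begin{lem}\label{extract}
Let $z\in K_n(x)$, and suppose that $\{1,\dots,n\}$ is partitioned into $p$ classes on each of which $z$ is constant. Then there are a sublist $x'$ of $x$, an integer $n'\le4p$, and $u\in K_{n'}(x')$ such that $E(z,x)\le E(u,x')$.
\end{lem}

\begin{proof}
Let $x=(x_1,\dots,x_k)$ and let $D$ be as in \eqref{K}. For each class $A$ put $y_{Aj}=\sum_{i\in A}D_{ij}$, and let $y_{0j}=1-\sum_Ay_{Aj}$. With $s_A=\sum_jy_{Aj}\le|A|$, there are points $w_A\in W$ such that
\begin{equation}\label{class}
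\sum_{i\in A}z_i=\sum_jy_{Aj}x_j+(|A|-s_A)w_A.
\end{equation}
Consider the polytope of all nonnegative arrays with column sums $1$ that have the same values of $s_A$ and $\sum_jy_{Aj}x_j$ for each $A$. It is defined by $k+3p$ real equations. We replace $y$ by a vertex of this polytope, which preserves \eqref{class}. Now $y$ has at most $k+3p$ nonzero entries, and at least one in each column. Hence the set $F$ of columns with two or more nonzero entries has at most $3p$ elements. Let $x'=(x_j)_{j\in F}$.

For each class $A$ define
\[
J_A=\{j:y_{Aj}=1\},\qquad f_A=\sum_{j\in F}y_{Aj}=s_A-|J_A|,\qquad r_A=\lceil f_A\rceil.
\]
Since $|A|-|J_A|$ is an integer and is at least $f_A$, we have $r_A\le|A|-|J_A|$. If $r_A>0$, put
\[
u_A=\frac1{r_A}\Big(\sum_{j\in F}y_{Aj}x_j+(r_A-f_A)w_A\Big).
\]
Let $u$ be the list with $r_A$ copies of $u_A$ for each $A$. Its length is $n'=\sum_Ar_A\le|F|+p\le4p$. The weights $y_{Aj}/r_A$ show that $u\in K_{n'}(x')$.

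Form the list consisting of $(x_j)_{j\in J_A}$, of $r_A$ copies of $u_A$, and of $|A|-|J_A|-r_A$ copies of $w_A$. It has $|A|$ entries, and by \eqref{class} its mean is the value of $z$ on $A$. The sets $J_A$ are disjoint from each other and from $F$. Thus Lemma \ref{T}(i), (E2), and (E3) give $E(z,x)\le E(u,x')$.
\end{proof}

We can now prove the key result. The threshold $\theta$ below does not depend on the lengths of the lists.

\begin{thm}\label{finite}
For every $\eps>0$ there is $\theta>0$ such that the following hold for every sublist $x$ of $\la$ with $\max_j\rho(x_j)\le\theta$.
\begin{enumerate}
\item For every finite list $z$,
\[
E(z,x)\le\eps+\sup_{\ph\in\Phi_W}\Big(\sum_i\ph(z_i)-\sum_j\ph(x_j)\Big).
\]
\item For any weights $a_j\in[0,1]$ there are $b_j\in\{0,1\}$ such that
\[
\Big|\sum_j(a_j-b_j)\ph(x_j)\Big|\le\eps\qquad\text{for all }\ph\in\Phi_W.
\]
If $W=\{0\}$, then in addition $|\sum_j(a_j-b_j)x_j|\le\eps$.
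\end{enumerate}
\end{thm}

\begin{proof}
Since $\beta>1$, we can choose $n_1\ge n_0$ such that $\sum_{s\ge0}\gamma(2^sn_1)\le\eps/2$. Let $\theta=\eps/(2n_1)$.

(i) By Lemma \ref{dual} and (E1), it suffices to show that $E(z,x)\le\eps$ for $z\in K_n(x)$. By (E3) we may delete the entries of $z$ that lie in $W$. Suppose that $n\ge n_1$ entries remain. Form groups as in Lemma \ref{groups} and apply Lemma \ref{coal} to each of them. We obtain a list $z'$ with $z=Tz'$ for some $T\in\T$.

On a group $G$ the lists $z$ and $z'$ have the same sum, and both lie in $G^*$. Affine functions therefore cancel, and the sums of $\ph$ over the two lists differ by at most $2(q+3)\osc_G(\ph)$. By \eqref{jensen} and \eqref{gamma},
\[
\sum_i\ph(z_i')\le\sum_j\ph(x_j)+\gamma(n)\qquad\text{for all }\ph\in\Phi_W.
\]
Lemma \ref{dual} yields $z''\in K_n(x)$ with $\|z'-z''\|_1\le\gamma(n)$.

Partition the indices into classes. The $q$ equal entries of $z'$ in each group form one class, and every other index forms a class by itself. The number of classes is
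\[
p\le\frac{4n}{q+3}+\frac n{50}\le\frac n8.
\]
Averaging $z''$ over each class keeps it in $K_n(x)$ and does not increase $\|z'-z''\|_1$. Hence we may assume that $z''$ is constant on the classes. By (E2), (E1), and Lemma \ref{extract},
\[
E(z,x)\le E(z',x)\le\gamma(n)+E(z'',x)\le\gamma(n)+E(u,x'),
\]
where $x'$ is a sublist of $x$, $u\in K_{n'}(x')$, and $n'\le n/2$.

We repeat this procedure until fewer than $n_1$ entries remain. The lengths at which it is applied are at least $n_1$, and each is at least twice the next. Since $\gamma$ is decreasing, the accumulated error is at most $\eps/2$. The remaining entries satisfy $\rho\le\theta$. By (E1) they contribute at most $n_1\theta=\eps/2$.

(ii) The weights of points in $W$ can be rounded arbitrarily. Suppose that $n\ge n_1$ of the other weights lie in $(0,1)$. The corresponding points form an element of $K_n(x)$, so Lemma \ref{groups} applies to them.

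In each group $G$, move the weights to a vertex of the polytope of all weights in $[0,1]$ with the same values of $\sum_Ga_j$ and $\sum_Ga_jx_j$. At most three weights in $G$ remain fractional. The sum $\sum_Ga_j\ph(x_j)$ changes by at most $(q+3)\osc_G(\ph)$. Thus $\sum_ja_j\ph(x_j)$ changes by at most $\gamma(n)$, the sum $\sum_ja_jx_j$ is unchanged, and at most $n/2$ weights remain fractional.

Iterate as in (i), and round the last weights, fewer than $n_1$ in number, arbitrarily. This last step changes $\sum_ja_j\ph(x_j)$ by at most $n_1\theta$. If $W=\{0\}$, then $|x_j|\le\theta$, and the same bound holds for $\sum_ja_jx_j$.
\end{proof}

\section{Horn's theorem for normal operators}

The next result reduces the infinite problem to a direct sum of finite ones.

\begin{thm}\label{blocks}
Let $d_i=\sum_jD_{ij}\la_j+(1-\sum_jD_{ij})w_i$, where $D$ is an infinite doubly substochastic matrix and $w_i\in W$. Then there are partitions $\{I_m\}$ and $\{J_m\}$ of $\mathbb N$ into finite sets, with some $J_m$ possibly empty, such that
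\begin{equation}\label{sumE}
\sum_mE(d|_{I_m},\la|_{J_m})<\infty.
\end{equation}
If $W=\{0\}$ and every column of $D$ has sum $1$, then in addition
\begin{equation}\label{sumtr}
\sum_m\Big|\sum_{i\in I_m}d_i-\sum_{j\in J_m}\la_j\Big|<\infty.
\end{equation}
\end{thm}

\begin{proof}
Let $\theta_m$ correspond to $\eps=2^{-m}$ in Theorem \ref{finite}. Put $i_0=j_0=0$, and choose $j_1,i_1,j_2,i_2,\dots$ in this order, so that both sequences are increasing and for $m\ge1$
\[
\rho(\la_j)\le\theta_{m+1}\ \text{ for }j>j_m,\qquad
\sum_{i>i_m,\ j\le j_m}D_{ij}\le2^{-m},\qquad
\sum_{i\le i_m,\ j>j_{m+1}}D_{ij}\le2^{-m}.
\]
Let $I_m=(i_{m-1},i_m]$ and $C_m=(j_{m-1},j_m]$. Define $D'$ by keeping the entries of $D$ in the sets $I_m\times(C_m\cup C_{m+1})$ and replacing all others by zero. The deleted entries have sum at most $2$. Hence the sequence $d'$ defined by $D'$ and $\{w_i\}$ satisfies $d-d'\in\ell^1$. By (E1) it suffices to prove both assertions for $d'$.

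The columns in $C_m$ are shared by the rows in $I_{m-1}$ and $I_m$. For $m\ge2$ and $j\in C_m$ put $a_j=\sum_{i\in I_m}D'_{ij}$. Round these weights by Theorem \ref{finite}(ii) with $\eps=2^{-m}$, and let $S_m=\{j\in C_m:b_j=1\}$. Let $S_1=C_1$. The sets
\[
J_m=S_m\cup(C_{m+1}\setminus S_{m+1})
\]
partition $\mathbb N$. For $m\ge2$ and $\ph\in\Phi_W$ we have
\[
\sum_{i\in I_m}\ph(d_i')\le\sum_{j\in C_m}a_j\ph(\la_j)+\sum_{j\in C_{m+1}}(1-a_j)\ph(\la_j)\le\sum_{j\in J_m}\ph(\la_j)+2\cdot2^{-m}.
\]
By Theorem \ref{finite}(i), $E(d'|_{I_m},\la|_{J_m})\le3\cdot2^{-m}$. The term with $m=1$ is finite, so \eqref{sumE} follows.

Now assume that $W=\{0\}$ and that the columns of $D$ have sum $1$. Let $r_j$ be the mass deleted from column $j$, so that $\sum_jr_j\le2$. For $m\ge2$,
\[
\sum_{i\in I_m}d_i'=\sum_{j\in C_m}a_j\la_j+\sum_{j\in C_{m+1}}(1-a_j-r_j)\la_j.
\]
Thus \eqref{sumtr} follows from the last assertion of Theorem \ref{finite}(ii).
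\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (iii) implies (ii), and (ii)$\implies$(i) was shown in Section 3. Assume (i).

{\bf Step 1.} We set aside a subspace that supplies the points of $W$. The accumulation points of $\{\la_j\}$ lie in $\sigma_e(N)\subset W$. Hence we can select a subsequence with $\sum\rho(\la_j)<\infty$ that has the same accumulation points as the whole list. Remove it from the list. The remaining list, still denoted by $\{\la_j\}$, has logarithmic decay and satisfies \eqref{ext} with a larger constant.

Let $\{f_j\}$ be orthonormal eigenvectors for the remaining $\la_j$, and let $\Hil_0$ be their orthogonal complement. We choose them so that $\Hil_0$ contains eigenvectors for all the removed terms. Then $\sigma_e(N|_{\Hil_0})=\sigma_e(N)$, and so $W_e(N|_{\Hil_0})=W$.

{\bf Step 2.} If the remaining list is infinite, then Lemma \ref{infdual}, Theorem \ref{blocks}, and (E1) give finite sets $I_m$ and $J_m$ satisfying \eqref{sumE}. If it is finite, then \eqref{ext} with $\ph=\rho$ shows that $\sum_i\rho(d_i)<\infty$. In this case \eqref{sumE} holds with $I_m=\{m\}$ and $J_m=\varnothing$.

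Thus there are finite lists $w^{(m)}$ in $W$ and matrices $T_m\in\T$ such that the vectors $y^{(m)}$, formed by the first $|I_m|$ entries of $T_m(\la|_{J_m}\oplus w^{(m)})$, satisfy
\begin{equation}\label{ym}
\sum_m\big\|y^{(m)}-d|_{I_m}\big\|_1<\infty.
\end{equation}

{\bf Step 3.} Let $v$ be a sequence in $W$ that accumulates at every point of $W$. Since $W_e(N|_{\Hil_0})=W$, we can choose inductively an orthonormal family in $\Hil_0$ on which the diagonal of $N$ differs from $v\oplus w^{(1)}\oplus w^{(2)}\oplus\cdots$ by a summable sequence.

For each $m$, apply Lemma \ref{T}(ii) with $T_m$ to the vectors $f_j$, $j\in J_m$, together with the vectors chosen for $w^{(m)}$. Keep the first $|I_m|$ resulting vectors and index them by $I_m$. The spans used for different $m$ are orthogonal, and each $T_m$ is an $\ell^1$ contraction. By \eqref{ym} we obtain an orthonormal sequence $\{e_i\}$ as in (ii).

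{\bf Step 4.} Assume \eqref{nonsum}. Discard the vectors $e_i$ for which $d_i$ is in the interior of $W$, and let $\Hil'$ be the orthogonal complement of the other $e_i$. The space $\Hil'$ contains the vectors chosen for $v$. Hence the compression of $N$ to $\Hil'$ has essential numerical range $W$. By Theorem \ref{MT}, $\Hil'$ has an orthonormal basis whose diagonal consists exactly of the interior terms of $d$. Together with the vectors that were kept, it forms the required basis of $\Hil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cpt}]
Let $\{f_j\}$ be the basis of eigenvectors. The diagonal of $N$ in a basis $\{e_i\}$ equals $D\la$ with $D_{ij}=|\langle e_i,f_j\rangle|^2$. This gives one inclusion.

Conversely, let $d=D\la$ with $D$ doubly stochastic. Then $d\in c_0$, since $\la\in c_0$ and each column of $D$ tends to zero. If $N$ has finite rank, then both sides of the asserted identity equal $\ell^1$. Otherwise, delete the columns that belong to zero eigenvalues, and order the other columns by decreasing $|\la_j|$. Theorem \ref{blocks} applies with $W=\{0\}$ and gives both \eqref{sumE} and \eqref{sumtr}.

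By Lemma \ref{T}(ii), the matrix $\diag(\la|_{J_m})\oplus\mathbf 0$, with a finite zero block of suitable size, has a diagonal $y^{(m)}\oplus v^{(m)}$, where the vectors $y^{(m)}$ satisfy \eqref{ym}. By Lemma \ref{T} we may average $v^{(m)}$ and assume that it is constant. Comparing traces, we get
\[
\|v^{(m)}\|_1\le\Big|\sum_{j\in J_m}\la_j-\sum_{i\in I_m}d_i\Big|+\big\|y^{(m)}-d|_{I_m}\big\|_1,
\]
which is summable in $m$. Take the direct sum of these matrices and an infinite dimensional zero operator. It follows that $N\oplus\mathbf 0_\infty$ has a diagonal that differs from $d\oplus0_\infty$ by a summable sequence.

It remains to remove the added zeros. Every sequence in $c_0$ has a summable infinite subsequence. Hence there are sequences $\la'$ and $d'$, each with infinitely many zeros, such that $\la-\la'$ and $d-d'$ are in $\ell^1$. Let $N'$ be the operator with $N'f_j=\la_j'f_j$. A trace class perturbation changes every diagonal by a summable sequence, so $d'\oplus0_\infty\in\D(N'\oplus\mathbf 0_\infty)+\ell^1$. The operator $N'\oplus\mathbf 0_\infty$ is unitarily equivalent to $N'$, and $d'\oplus0_\infty$ is a rearrangement of $d'$. Therefore $d'\in\D(N')+\ell^1$, and so $d\in\D(N)+\ell^1$.
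\end{proof}

\section{Examples}

The first example, which goes back to Horn \cite{horn}, shows that the summable error in Theorems \ref{main} and \ref{cpt} cannot be omitted.

\begin{ex}\label{tri}
Let $v_1,v_2,v_3$ be the cube roots of unity. The midpoints $-v_1/2,-v_2/2,-v_3/2$ of the sides of their triangle are a doubly stochastic average of $(v_1,v_2,v_3)$. Let $N=\diag(v_1,v_2,v_3)\oplus N_0$, where $N_0$ is normal and $\|N_0\|<1/2$.

A unit vector $e$ with $\langle Ne,e\rangle=-v_a/2$ lies in the span of the eigenvectors for the other two roots, and both of its coordinates there are nonzero. Two such vectors with different $a$ share exactly one nonzero coordinate, so they are not orthogonal. Hence $d=(-v_1/2,-v_2/2,-v_3/2,0,0,\dots)$ is not a diagonal of $N$. If $\sigma(N_0)$ is a disc centered at $0$, then $d$ satisfies \eqref{nonsum} and \eqref{ext} with $C=0$. If $N_0=\mathbf 0$, then $d$ is a doubly stochastic average of the eigenvalues of $N$.
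\end{ex}

In three dimensions there is room for so many copies of this obstruction that their total effect is not summable.

\begin{proof}[Proof of Theorem \ref{triple}]
Regard $v_1,v_2,v_3$ as unit vectors in $\R^3$. Let $k_0$ be large. For $k\ge k_0$ put
\[
t=t_k=2^{-k},\qquad h=t^7,\qquad p_k=(t,t^2,0),\qquad\Gamma_k=\{0,h,2h,\dots,1-h\}^3.
\]
For each $c\in\Gamma_k$ let $z_c=p_k+t^3c$. We take the three joint eigenvalues $z_c+t^{10}v_a/10$, $a=1,2,3$, and call them the triangle $c$ of block $k$. Block $k$ has $t^{-21}$ triangles, and its points have norm at most $2t$. Hence the diagonal operators $N_1,N_2,N_3$ with these joint eigenvalues $\la_j$ belong to the Schatten $p$-class for $p>21$. Let $\{f_j\}$ be the basis of joint eigenvectors. Let $d=D\la$ consist of the midpoints of the sides of all the triangles.

Fix $k$. For $c\in\Gamma_k$ define the $2$-Lipschitz affine function
\[
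\ell_c(x)=2tx_1-x_2-\tfrac78t^2+t^3\big(2c\cdot(x-p_k)-t^3|c|^2\big).
\]
On block $k$ we have $\ell_c=t^2/8+O(t^3)>0$. Put $\ph_j=\ell_{c'}(\la_j)$ if $\la_j$ belongs to the triangle $c'$ of block $k$, and $\ph_j=0$ if $\la_j$ is in another block. We claim that
\begin{equation}\label{gap}
\ph_j-\ell_c(\la_j)\ge0.4\,t^{10}|\la_j-z_c|\qquad\text{whenever }\la_j\text{ is not in the triangle }c.
\end{equation}
If $\la_j=p_k+t^3y$ is in the triangle $c'\ne c$ of block $k$, then $|y-c'|=h/10$ and $|y-c|\ge0.9h$. The left side of \eqref{gap} is then
\[
t^6\big(|y-c|^2-|y-c'|^2\big)\ge0.4\,t^6h|y-c|=0.4\,t^{10}|\la_j-z_c|.
\]
If $\la_j$ is in a block $l\ne k$, let $s=\max(t,t_l)$. Then
\[
\ell_c(\la_j)=t^2/8-(t-t_l)^2+O(s^3)\le-s^2/16,
\]
while $|\la_j-z_c|\le4s$. This proves \eqref{gap}, provided $k_0$ is large enough.

Suppose that an orthonormal sequence $\{e_i\}$ has joint diagonal $\{y_i\}$, with $C=\sum_i|y_i-d_i|<\infty$. For an index $i$ of block $k$, let $c(i)$ be its triangle, and put
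\[
\nu_i=\sum_{\la_j\notin\text{ triangle }c(i)}|\langle e_i,f_j\rangle|^2\,|\la_j-z_{c(i)}|.
\]
Summing over the indices $i$ of block $k$, and using \eqref{gap} and Bessel's inequality, we get
\[
\sum_i\ell_{c(i)}(y_i)=\sum_{i,j}|\langle e_i,f_j\rangle|^2\ell_{c(i)}(\la_j)\le\sum_j\ph_j-0.4\,t^{10}\sum_i\nu_i.
\]
On the other hand, $\sum_i\ell_{c(i)}(d_i)=\sum_j\ph_j$. Hence $\sum_i\nu_i\le5Ct^{-10}$. Since there are $t^{-21}$ triangles, one of them satisfies $\nu_i+|y_i-d_i|\le6Ct^{11}$ for all three of its indices $i$.

All eigenvalues outside this triangle are at distance at least $0.9\,t^{10}$ from its center. Hence the projections of the three vectors $e_i$ onto the three dimensional eigenspace of the triangle are orthonormal up to $O(t)$. Translate the center to $0$ and rescale by $10t^{-10}$. Then the diagonal of $\diag(v_1,v_2,v_3)$ on these projections equals $(-v_1/2,-v_2/2,-v_3/2)$ up to $O(t)$. Letting $k\to\infty$ along a subsequence, we obtain an orthonormal basis of $\C^3$ with exactly this diagonal. This contradicts Example \ref{tri}.
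\end{proof}

\begin{thebibliography}{99}

\bibitem{a} W. Arveson, \emph{Diagonals of normal operators with finite spectrum}, Proc. Natl. Acad. Sci. USA 104 (2007).

\bibitem{bf} J. Beck, T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. 3 (1981).

\bibitem{bj} M. Bownik, J. Jasper, \emph{The Schur-Horn theorem for operators with finite spectrum}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{bj1} M. Bownik, J. Jasper, \emph{Diagonals of self-adjoint operators I: compact operators}, arXiv:2212.08182.

\bibitem{bj2} M. Bownik, J. Jasper, \emph{Diagonals of self-adjoint operators II: non-compact operators}, arXiv:2304.14468.

\bibitem{bj3} M. Bownik, J. Jasper, \emph{Diagonals of self-adjoint operators III: the kernel problem for compact operators}, arXiv:2612.05837.

\bibitem{bjs} M. Bownik, J. Jasper, B. Siudeja, \emph{The Schur-Horn theorem for unbounded operators with discrete spectrum}, Bull. Lond. Math. Soc. 49 (2017).

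\bibitem{du} R. M. Dudley, \emph{Metric entropy of some classes of sets with differentiable boundaries}, J. Approx. Theory 10 (1974).

\bibitem{fsw} P. A. Fillmore, J. G. Stampfli, J. P. Williams, \emph{On the essential numerical range, the essential spectrum, and a problem of Halmos}, Acta Sci. Math. (Szeged) 33 (1972).

\bibitem{horn} A. Horn, \emph{Doubly stochastic matrices and the diagonal of a rotation matrix}, Amer. J. Math. 76 (1954).

\bibitem{k1} R. Kadison, \emph{The Pythagorean theorem. I. The finite case}, Proc. Natl. Acad. Sci. USA 99 (2002).

\bibitem{k2} R. Kadison, \emph{The Pythagorean theorem. II. The infinite discrete case}, Proc. Natl. Acad. Sci. USA 99 (2002).

\bibitem{kw} V. Kaftal, G. Weiss, \emph{An infinite dimensional Schur-Horn theorem and majorization theory}, J. Funct. Anal. 259 (2010).

\bibitem{ks} M. Kennedy, P. Skoufranis, \emph{The Schur-Horn problem for normal operators}, arXiv:1501.06457.

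\bibitem{lo} J. Loreaux, \emph{Restricted diagonalization of finite spectrum normal operators and a theorem of Arveson}, J. Operator Theory 81 (2019).

\bibitem{lw} J. Loreaux, G. Weiss, \emph{On diagonals of operators: selfadjoint, normal and other classes}, arXiv:1905.09987.

\bibitem{moa} A. W. Marshall, I. Olkin, B. C. Arnold, \emph{Inequalities: theory of majorization and its applications}, 2nd ed., Springer, 2011.

\bibitem{mr} P. Massey, M. Ravichandran, \emph{Multivariable Schur-Horn theorems}, arXiv:1411.4457.

\bibitem{mt} V. M\"uller, Yu. Tomilov, \emph{Diagonals of operators and Blaschke's enigma}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1805.08188.

\bibitem{neu} A. Neumann, \emph{An infinite dimensional version of the Schur-Horn convexity theorem}, J. Funct. Anal. 161 (1999).

\bibitem{schur} I. Schur, \emph{\"Uber eine Klasse von Mittelbildungen mit Anwendungen auf die Determinantentheorie}, Sitzungsber. Berl. Math. Ges. 22 (1923).

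\bibitem{str} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965).

\bibitem{wi} J. P. Williams, \emph{On compressions of matrices}, J. London Math. Soc. (2) 3 (1971).

\bibitem{zhao} G. Zhao, \emph{Stochastic operator algebras: intrinsic cumulant geometry}, arXiv:2606.29292.

\end{thebibliography}

\end{document}
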